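\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathbb R}
\newcommand{\So}{{\mathbb S^1}}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\paa}{\partial_a}
\newcommand{\La}{\Lambda^\alpha}
\newcommand{\B}{\mathcal B_m}
\newcommand{\R}{\mathcal R_m}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{mydef}{Definition}

\title[Fractional Keller-Segel above the threshold mass]{Fractional Keller-Segel on $\So$ above the threshold mass. Convergence to a unique aggregate.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic-elliptic Keller-Segel system on $\So$ with diffusion $(-\Delta)^{\alpha/2}$, $1\le\alpha<2$, at the masses for which the constant state is unstable. At every such mass there is, up to translation, exactly one steady state with a single hump. It is exponentially stable, and we characterize its basin of attraction. The basin contains all one-humped data, generic small perturbations of the constant state, and every generic datum once the sensitivity is large. This answers a question of Burczak and Granero-Belinch\'on. In the critical case $\alpha=1$ the aggregate of mass $M$ has height comparable to $e^{\pi M/4}$, which is the optimal large-time bound for all solutions. No Lyapunov functional is used. Instead, we construct steady states with completely monotone Fourier coefficients and show that Poisson smoothing turns them into subsolutions.
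\end{abstract}

\maketitle

\section{Introduction}
Let $\So=\er/2\pi\mathbb Z$ and $\La=(-\Delta)^{\alpha/2}$. We consider a density $u\ge0$ and a zero-mean signal $v$ that solve
\begin{equation}\label{ks}
\pat u=-\La u-\chi\pax(u\pax v),\qquad 0=\pax^2v+u-m,\qquad u(0)=u_0 .
\end{equation}
Here $m>0$ is the mean of $u$, which is conserved. Multiplying $(u,v)$ by $\chi$ shows that only the product $\chi m$ matters, so we set $\chi=1$. Throughout, $1\le\alpha<2$ and $u_0$ is smooth and nonnegative.

For the critical exponent $\alpha=1$, Burczak \& Granero-Belinch\'on \cite{BG} proved that solutions stay smooth, and that they tend to the constant state if $m<1$. The first of their open questions is whether larger masses produce nontrivial dynamics at infinite time. The constant state is linearly unstable for $m>1$, so the real task is to find where solutions go. We show that at every mass $m>1$ a large open set of them converges exponentially to one and the same profile, up to translation.

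As in \cite{BG}, we work with $W=-\pax v$. It has zero mean, $u=m+\pax W$, and it solves the modified Burgers equation
\begin{equation}\label{bur}
\pat W+\R(W)=0,\qquad \R(W):=\La W-W\pax W-mW .
\end{equation}

\subsection{Outline of the paper}
The results are stated in Section \ref{s:res} and compared with earlier work in Section \ref{s:mot}. Section \ref{s:pre} provides a maximum principle and uniform bounds. Sections \ref{s:1}--\ref{s:4} contain the proofs of the four theorems, and Section \ref{s:end} lists what remains open.

\section{Main results}\label{s:res}
We write $|\cdot|_k$ for the $H^k$ norm and $|\cdot|_\infty$ for the supremum norm. For an odd periodic function $f$, the notation $f\ge0$ refers to the interval $[0,\pi]$, and $f\gg0$ means that $f\ge\eps\sin x$ there for some $\eps>0$. The latter condition is open in $C^1$.

\begin{mydef}
$\B$ is the set of data of mean $m$ whose solution satisfies, for some $a\in\er$ and some $t\ge0$,
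\[
v(a+x,t)\ge v(a-x,t)\quad\text{for all }x\in(0,\pi),\quad\text{with strict inequality somewhere.}
\]
\end{mydef}

\begin{theo}[Convergence to the aggregate]\label{t1}
Let $m>1$. There are a smooth, positive, even steady state $U_m$ of mean $m$, strictly decreasing on $(0,\pi)$, and a rate $\sigma=\sigma(\alpha,m)>0$ with the following property. For every $u_0\in\B$ there is $x_0\in\So$ such that
\[
|u(t)-U_m(\cdot-x_0)|_k\le C_k(u_0)\,e^{-\sigma t}\qquad\text{for all }t\ge0,\ k\ge0 .
\]
Conversely, if $u(t)$ converges uniformly to a translate of $U_m$, then $u_0\in\B$. The set $\B$ is open, in the supremum norm, among the data of mean $m$.
\end{theo}

The main tool is a result on \eqref{bur}. Recall that $(w_n)_{n\ge1}$ is \emph{completely monotone} if $w_n=\int_{[0,1]}\rho^{n-1}d\nu(\rho)$ for a finite measure $\nu\ge0$.

\begin{theo}[Steady states of modified Burgers]\label{t2}
There are smooth solutions $W_m=\sum_{n\ge1}w_n\sin nx$ of $\R(W_m)=0$, $m>1$, with completely monotone coefficients, such that
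\begin{enumerate}
\item[(i)] $W_m$ depends continuously on $m$ in every $C^k$, and $W_m\to0$ as $m\downarrow1$;
\item[(ii)] $W_m\ge(m-1)\sin x$ and $m+\pax W_m\ge0$;
\item[(iii)] $\phi=\Lambda W_m$ satisfies $\phi\gg0$, and $\La\phi-\pax(W_m\phi)-m\phi$ is $\ge0$ and not identically zero.
\end{enumerate}
\end{theo}

The aggregate of Theorem \ref{t1} is $U_m=m+\pax W_m$. The next result shows that its basin is large.

\begin{theo}[Data that aggregate]\label{t3}
Let $m>1$. Each of the following conditions implies $u_0\in\B$.
\begin{enumerate}
\item[(i)] The set $\{u_0>m\}$ is a nonempty arc. More generally, $v(\cdot,0)$ is nonconstant and its superlevel sets are connected.
\item[(ii)] $u_0=\bar u+\eps\sin(x-a)$, where $\bar u$ is even about $a$ and $\eps>0$.
\item[(iii)] $u_0=m+\eps\varphi$, where $\varphi$ has zero mean, $\int\varphi e^{ix}dx\ne0$ and $0<\eps<\eps_0(\varphi,m,\alpha)$.
\item[(iv)] $u_0=m\varphi$ and $m\ge m_0(\varphi,\alpha)$, where $\varphi\ge0$ has mean one and the solution $v_\varphi$ of $-\pax^2v_\varphi=\varphi-1$ attains its minimum at a single point $x_*$. In this case $x_0\to x_*+\pi$ as $m\to\infty$.
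\end{enumerate}
\end{theo}

By (i), the translates of $U_m$ are the only steady states with one hump. By (ii), every other steady state with an axis of symmetry is unstable. This includes the states $k^\alpha U_{m/k^\alpha}(kx)$ with $k\ge2$ humps, which exist for $m>k^\alpha$. The conditions on $\varphi$ in (iii) and (iv) hold on open dense sets. In the original variables, (iv) says that a generic datum collapses into a single aggregate for all large $\chi$.

\begin{theo}[Arbitrary data]\label{t4}\leavevmode
\begin{enumerate}
\item[(i)] If $m\le1$, every solution converges to $m$.
\item[(ii)] If $1<m\le6/5$, every solution converges exponentially, either to $m$ or to a translate of $U_m$.
\item[(iii)] If $m>1$, then $\limsup_{t\to\infty}|u(t)|_\infty\le U_m(0)$, with equality if and only if $u_0\in\B$.
\item[(iv)] Let $\alpha=1$. There is an absolute constant $c_0>0$ such that for all $m>1$
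\[
c_0\,e^{\pi^2m/2}\le U_m(0)\le\tfrac2\pi\cosh(\pi^2m/2).
\]
Moreover, $U_m(x)\to\cot(x/2)/(\pi-x)$ locally uniformly in $(0,\pi)$ as $m\to\infty$.
\end{enumerate}
\end{theo}

For $m>6/5$ we do not determine the fate of data outside $\B$, beyond the bound (iii).

\section{Motivation}\label{s:mot}
\subsection{Applicational interest}
Keller \& Segel \cite{KS} proposed their model to explain aggregation as an instability of the uniform state. Escudero \cite{Esc} introduced fractional diffusion into it, to describe organisms that move by L\'evy flights. Linear analysis predicts that a pattern appears, but not which one survives. Theorems \ref{t1} and \ref{t3} identify it.

\subsection{Mathematical interest}
\subsubsection{Results on the fractional system}
On the line, solutions are global for $\alpha>1$ \cite{Esc} and may blow up for $\alpha<1$, as shown by Bournaveas \& Calvez \cite{BC}. On the circle, convergence to the constant state was proved for $\alpha=1$ and small mass in \cite{AGM,BG}, and with logistic damping in \cite{BG2}. The large-mass bound of \cite{BG} grows with time. We know of no earlier uniqueness, stability or convergence theorem for nonconstant states of \eqref{ks}.

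Simulations in \cite{BC} suggested blowup for $\alpha=1$ and large mass. They concern the line, but Theorem \ref{t4}(iv) offers an explanation. A smooth peak of height $e^{\pi M/4}$, where $M=2\pi m$, is hard to tell from a singularity.

\subsubsection{Results on the classical system}
For $\alpha=2$ the steady states solve an ordinary differential equation, see Schaaf \cite{Sch}. Chen, Hao, Wang, Wu \& Zhang \cite{CHWWZ} proved uniqueness and local stability of the monotone spike at large sensitivity. Convergence to equilibria follows from the free energy, see Feireisl, Lauren\c{c}ot \& Petzeltov\'a \cite{FLP}. For $\alpha<2$ there is no phase plane and no known free energy. The linearized operator is also not symmetric, in contrast with the uniqueness theory of Frank \& Lenzmann \cite{FL} for fractional ground states.

\subsubsection{Origin of the methods}
Lemma \ref{l:bound} uses the two-point argument of Kiselev, Nazarov \& Shterenberg \cite{KNS}, with an exact solution as the modulus. Section \ref{s:rot} follows the rotating plane method of Salda\~na \& Weth \cite{SW}; for fractional maximum principles for odd functions compare Jarohs \& Weth \cite{JW}. Lemma \ref{l:sweep} is an instance of Serrin's sweeping principle.

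The new step is Theorem \ref{t2}. It excludes folds of the branch of steady states, which is what sweeping needs. Complete monotonicity places the complex singularities of $W_m$ on one vertical line, as happens for the poles of flame fronts in Thual, Frisch \& H\'enon \cite{TFH}. Passing from a variational inequality to an equation by invariance of the constraint is an idea of Brezis \& Stampacchia \cite{BS}.

\section{Preliminaries}\label{s:pre}
\subsection{Fractional laplacian}
We use the formula
\[
\La f(x)=c_\alpha\int_0^\infty\frac{2f(x)-f(x+y)-f(x-y)}{y^{1+\alpha}}\,dy,
\]
where $c_\alpha>0$ is continuous in $\alpha$ and $c_1=1/\pi$. Linear functions are annihilated. The periodized kernel $K(x)=c_\alpha\sum_j|x+2\pi j|^{-1-\alpha}$ is strictly convex on $(0,2\pi)$ and symmetric about $\pi$. Hence $K'<0$ on $(0,\pi)$.

Let $f$ be odd and of at most linear growth. If $f$ is smooth near $x>0$ and has a local minimum $f(x)=0$, then
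\begin{equation}\label{odd}
\La f(x)=-\int_0^\infty J(x,y)f(y)\,dy,\qquad J(x,y)=c_\alpha\big(|x-y|^{-1-\alpha}-(x+y)^{-1-\alpha}\big)>0 .
\end{equation}
For periodic $f$ and $x\in(0,\pi)$, the same holds with the integral over $(0,\pi)$ and the kernel $J_{\rm per}=K(x-y)-K(x+y)>0$.

\subsection{A maximum principle}
For a solution of \eqref{ks}, define functions of $(x,a,t)$ by
\[
q=\tfrac12\big(W(a+x)-W(a-x)\big),\qquad p=\tfrac12\big(W(a+x)+W(a-x)\big),\qquad z_a=v(a+x)-v(a-x).
\]
Then $\paa q=\pax p$, $\paa p=\pax q$, $\pax z_a=-2p$ and $\paa z_a=-2q$. By \eqref{bur}, the quantity $\pat v+\La v+\frac12(\pax v)^2-mv$ depends on $t$ only. With $\La$ acting in $x$, we obtain
\begin{align}
\pat q+\La q&=q\pax q+p\,\paa q+mq,\label{eq:q}\\
\pat z_a+\La z_a&=q\pax z_a+mz_a.\label{eq:z}
\end{align}

\begin{lem}\label{l:mp}
Let $f,b,p,h$ be smooth functions of $(x,a,t)\in\So\times\So\times[t_0,t_1]$, with $f,b$ odd and $p,h$ even in $x$. Assume that
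\[
\D f:=\pat f+\La f-b\,\pax f-p\,\paa f-hf\ge0 .
\]
\begin{enumerate}
\item[(i)] If $f\ge0$ at time $t_0$, then $f\ge0$ at all times.
\item[(ii)] If $f\ge0$, then for each $a$ and $t>t_0$ either $f(\cdot,a,t)\gg0$, or both $f(\cdot,a,t)$ and $\D f(\cdot,a,t)$ vanish identically.
\item[(iii)] If nothing depends on $a$, and $f(t_0)\ge0$ is not identically zero, then $f(t)\gg0$ for $t>t_0$.
\end{enumerate}
\end{lem}
\begin{proof}
We start with (ii). If $f(\cdot,a,t)\gg0$ fails, then $f$ vanishes at some $x\in(0,\pi)$, or $\pax f$ vanishes at an endpoint.

In the first case $\pat f\le0=\pax f=\paa f$ at that point. So $\La f(x)\ge0$, and \eqref{odd} gives $f(\cdot,a,t)\equiv0$. In the second case, say at $x=0$, we have $\pat\pax f\le0=\paa\pax f$ there. The odd function $\D f$ has nonnegative slope at $0$, whence
\[
0\le\La\pax f(0)=2\int_0^\pi K'(y)f(y)\,dy .
\]
The integration by parts is allowed since $f=O(y^3)$. Again $f(\cdot,a,t)\equiv0$. Then $\D f=\pat f\le0$ on this slice, so $\D f$ vanishes there too.

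For (i), take $C$ so large that $\D(e^{Ct}\sin x)>0$ on $(0,\pi)$. By (ii) there is no first time at which $f+\eta e^{Ct}\sin x\gg0$ fails for some $a$. Let $\eta\downarrow0$.

For (iii), note that $|\pax(b\sin x)|\le C\sin x$. Hence $y=\int_0^\pi f\sin x\,dx$ satisfies $y'\ge-Cy$ and stays positive, and (ii) applies.
\end{proof}

If $V=V(x)$ is odd, then by \eqref{eq:q} the difference $f=V-q$ satisfies
\begin{equation}\label{diff}
\D f=\R(V),\qquad\text{with } b=V,\quad h=m+\pax q .
\end{equation}
In the same way, the difference of two odd functions satisfies a linear equation of this form. Its right-hand side is the difference of their residuals in \eqref{bur}.

\subsection{Uniform bounds}
Smooth data give a unique local smooth solution, as in \cite{KNS,BG}, and $u$ remains nonnegative. Thus $|W|_\infty\le2\pi m$. In homogeneous norms, the standard energy estimate reads
\[
\tfrac{d}{dt}|W|_k^2\le-2|W|_{k+1/2}^2+C_k(m+|u|_\infty)|W|_k^2 .
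\]
By interpolation, a bound on $|u|_\infty$ therefore continues the solution and bounds all its derivatives, uniformly for $t\ge t_0>0$ and uniformly in $\alpha$.

\begin{lem}\label{l:bound}
Let $(c,R)=(c_\alpha,\frac14)$ if $\alpha>1$, and $(c,R)=(\frac2\pi,1)$ if $\alpha=1$. Then $\sup_t|u(t)|_\infty\le C(\alpha,m,|u_0|_\infty)$ and
\[
\limsup_{t\to\infty}|u(t)|_\infty\le\frac cR\cosh\frac{\pi m}c .
\]
\end{lem}
\begin{proof}
Put $\omega=c\arsinh(x/\delta)$ and $r=\sqrt{x^2+\delta^2}$, so that $\pax\omega=c/r$. We claim that for $x>0$ and $r\le R$
\begin{equation}\label{barrier}
\La\omega\ge\omega\pax\omega,\qquad\int_\pi^\infty J(x,y)\,y\,dy\le\tfrac45x\,\pax\omega .
\end{equation}

The function $\arccos^2(-i\zeta)$ is holomorphic in the upper half-plane and grows logarithmically. On the real axis it equals $\frac{\pi^2}4-\arsinh^2x+i\pi\arsinh x$. The Cauchy-Riemann equations give $\Lambda\omega=\frac2\pi\omega/r$. This is the first claim for $\alpha=1$, with equality.

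Since $\omega$ is odd, and increasing and concave on $\er_+$, we have $0\le2\omega(x)-\omega(x+y)-\omega(x-y)\le2\omega(x)$. Keeping only $y<1$ in the definition of $\La$, we get
\[
\La\omega\ge c_\alpha(\pi\Lambda\omega-2\omega)=2c_\alpha\omega(1/r-1).
\]
This gives the first claim for $\alpha>1$.

For $\alpha=1$ we have $J=\frac4\pi xy(y^2-x^2)^{-2}$, so the integral in \eqref{barrier} is at most $4\pi^{-2}(1-\pi^{-2})^{-2}x<\frac8{5\pi}x$. For $\alpha>1$ we have $J\le6c_\alpha x(y-\frac14)^{-3}$, so it is at most $3c_\alpha x$. Thus \eqref{barrier} holds.

Now let $Q=q+mx=\frac12\int_{a-x}^{a+x}u$. Then $0\le Q\le\pi m$ for $x\in[0,\pi]$, and $Q\le\pi m+mx$ for all $x>0$. By \eqref{eq:q},
\[
\pat Q+\La Q=(Q-mx)\pax Q+p\,\paa Q .
\]
Let $\delta_*=R/\cosh(\pi m/c)$. Choose a smooth nondecreasing $\delta(t)\to\delta_*$ with $\delta'\le m\delta/5$ and $|u_0|_\infty\delta(0)\sinh(\pi m/c)\le\pi m$. By concavity of $\omega$, initially $Q\le\min(|u_0|_\infty x,\pi m)\le\omega$ on $[0,\pi]$.

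Fix $\eta>0$ and $C>c/\delta(0)$. Suppose that $Q$ reaches $\omega+\eta e^{Ct}$ for the first time, at some $a$ and some $x\in[0,\pi]$. Then $x>0$ and $\omega(x)<\pi m$, which forces $r<R$. At this point $\pax Q=\pax\omega$ and $\paa Q=0$.

The odd function $\omega+\eta e^{Ct}\sgn-Q$ is nonnegative on $(0,\pi]$, and it is at least $-my$ at $y\ge\pi$. Also $\La\sgn>0$ on $\er_+$. So \eqref{odd} and \eqref{barrier} give $\La Q\ge(\omega-\frac45mx)\pax\omega$. Consequently
\[
\pat Q\le-\tfrac m5x\,\pax\omega+\eta e^{Ct}\pax\omega<\pat\big(\omega+\eta e^{Ct}\big),
\]
because $\pat\omega=-(\delta'/\delta)x\pax\omega$. This is impossible at a first contact. Hence $Q\le\omega$, and differentiation at $x=0$ gives $u\le c/\delta(t)$.
\end{proof}

Given a solution, let $\Omega$ be the set of its \emph{limit solutions}. These are the limits of $W(\cdot,t_j+\cdot)$, $t_j\to\infty$, in $C^\infty_{\rm loc}(\So\times\er)$. By Lemma \ref{l:bound}, $\Omega$ is nonempty, compact and invariant under time shifts.

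\section{Proof of Theorem \ref{t1}}\label{s:1}
In this section we take Theorem \ref{t2} for granted; its proof in Section \ref{s:2} uses only the preliminaries. The plan is as follows.
\begin{enumerate}
\item Odd nonnegative solutions converge to $W_m$.
\item The circle of translates of $W_m$ is exponentially stable.
\item For data in $\B$, the limit solutions are odd and nonnegative about a fixed axis.
\end{enumerate}

\subsection{Sweeping}
\begin{lem}\label{l:sweep}
Let $m>1$. Every limit solution satisfies $q\le W_m$. If $W(\cdot,0)$ is odd, $\ge0$ and not identically zero, then $W(t)\to W_m$ in $C^\infty$.
\end{lem}
\begin{proof}
Note that $\R(W_{m'})=(m'-m)W_{m'}$. By Theorem \ref{t2}(i)--(ii) there is a least $m'\ge m$ such that $q\le W_{m'}$ for all elements of $\Omega$ and all $a,t$. Suppose $m'>m$. Then \eqref{diff} and Lemma \ref{l:mp}(ii) give $W_{m'}-q\gg0$. This is uniform, by compactness and shift invariance of $\Omega$. Since the family is continuous in $C^1$, we can decrease $m'$, a contradiction.

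For the second claim, the solution stays odd, and $W(1)\gg0$ by Lemma \ref{l:mp}(iii). So $W(1)\ge W_{m'}$ for some $m'\in(1,m)$, and this persists by Lemma \ref{l:mp}(i). Take the largest $m'\le m$ such that all elements of $\Omega$ are $\ge W_{m'}$. The argument above, with signs reversed, shows that $m'=m$. Finally, $q=W$ at $a=0$, so $\Omega=\{W_m\}$.
\end{proof}

\subsection{Local stability}
\begin{lem}\label{l:stab}
If an element of $\Omega$ equals $W_m(\cdot-x_0)$ at some time, then $W(t)\to W_m(\cdot-x_0)$ in every $H^k$, at an exponential rate that depends only on $\alpha$ and $m$.
\end{lem}
\begin{proof}
Let $\mathcal T$ be the time-one map, on zero-mean $L^2$, of
\[
\pat\phi+\La\phi=\pax(W_m\phi)+m\phi .
\]
It preserves parity. By energy estimates it maps boundedly into every $H^k$.

On odd functions, Theorem \ref{t2}(iii) and Lemma \ref{l:mp} give $\Lambda W_m-\mathcal T\Lambda W_m\gg0$. So $\mathcal T\Lambda W_m\le\theta\Lambda W_m$ for some $\theta<1$. By comparison, $\mathcal T^n$ decays exponentially on odd functions.

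An even $\phi$ equals $\pax\psi$, where $\psi$ is odd and solves $\pat\psi+\La\psi=W_m\pax\psi+m\psi$. On odd $C^1$ functions the time-one map of this equation is compact, and strongly positive by Lemma \ref{l:mp}(iii). It fixes $W_m\gg0$. By the Krein-Rutman theorem \cite[\S19]{Dei}, the eigenvalue $1$ is algebraically simple and the rest of the spectrum lies in a smaller disc.

Hence zero-mean $L^2$ splits as $\er\,\pax W_m\oplus Y$, where $Y$ is closed and invariant. In an equivalent norm, $\mathcal T$ is a strict contraction on $Y$.

Suppose that $W(t_*)$ is close to a translate of $W_m$. By the implicit function theorem there is $a_0$ such that $\phi_0=W(\cdot+a_0,t_*)-W_m$ is small and lies in $Y$. The deviation $\phi$ from $W_m$ solves the linear equation with the extra term $\phi\pax\phi$. On a unit time interval $|\phi|_0\le C|\phi_0|_0$. Moreover $|\pax\phi|_\infty\le C|\phi|_0^{1/2}$, by the uniform $H^3$ bound. Duhamel's formula gives
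\[
\phi(t_*+1)=\mathcal T\phi_0+O(|\phi_0|_0^{3/2}).
\]
We return to $Y$ by a further translation, of size $O(|\phi_0|_0^{3/2})$, and iterate. The deviations decrease geometrically and the translations converge geometrically. Interpolation with the uniform bounds gives the claim in every $H^k$.
\end{proof}

\subsection{Rotating the axis}\label{s:rot}
Let $u_0\in\B$, and let $\mathcal A$ be the set of $a\in\er$ such that $z_a(\cdot,t)\gg0$ for some $t$. By \eqref{eq:z} and Lemma \ref{l:mp}(iii), $\mathcal A$ is nonempty, and $z_a\gg0$ persists once it holds. The set $\mathcal A$ is open. It does not contain both $a$ and $a+\pi$, because $z_{a+\pi}(x)=-z_a(\pi-x)$. Let $x_0\notin\mathcal A$ be the right endpoint of one of its components.

Every limit solution satisfies $z_a\ge0$ for $a\le x_0$ close to $x_0$. If its $z_{x_0}$ were nonzero at some time, it would be $\gg0$ later. The same would then hold for the original solution, so $x_0\in\mathcal A$, which is false. Thus $z_{x_0}\equiv0$ for every limit solution, and so $-2q=\paa z_a\le0$ at $a=x_0$. In other words, $W(x_0+\cdot,t)$ is odd and $\ge0$ for every element of $\Omega$.

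Some element of $\Omega$ is nonzero. Otherwise $W(t)\to0$ in $C^1$. For $a\in\mathcal A$ and large $t$, the positive quantity $y=\int_0^\pi z_a\sin x\,dx$ would then satisfy
\[
y'=(m-1)y-\int_0^\pi z_a\,\pax(q\sin x)\,dx\ge\tfrac12(m-1)y,
\]
although it is bounded.

By Lemma \ref{l:sweep}, a nonzero element of $\Omega$ converges to $W_m(\cdot-x_0)$. So this steady state belongs to $\Omega$, and Lemma \ref{l:stab} gives exponential convergence.

\subsection{Conclusion of proof of Theorem \ref{t1}}
Put $U_m=m+\pax W_m\ge0$. It solves $\La U_m=\pax(U_mW_m)$. At a zero of $U_m$ the left side would be negative and the right side would vanish. So $U_m>0$.

For an even solution, $f=-\pax u$ is odd and solves $\pat f+\La f=W\pax f+(3u-2m)f$. Starting from $u_0=m+\cos x$, Lemmas \ref{l:mp} and \ref{l:sweep} give $-\pax U_m\ge0$. Then Lemma \ref{l:mp}(iii) gives $-\pax U_m\gg0$.

For the steady state $U_m(\cdot-x_0)$, the function $z_a$ has the sign of $\sin(x_0-a)$. It is $\gg0$ for $a=x_0-\pi/2$, since $W_m\gg0$. This proves the converse statement.

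Finally, Kato's inequality gives $\|W^1(t)-W^2(t)\|_{L^1}\le e^{mt}\|W^1(0)-W^2(0)\|_{L^1}$ for two solutions of \eqref{bur}. So $v(t)$ depends continuously on $u_0$ in $C^1$, by Lemma \ref{l:bound} and interpolation. Hence $\B$ is open. \qed

\section{Proof of Theorem \ref{t2}}\label{s:2}
\subsection{Completely monotone steady states}
For $W=\sum w_n\sin nx$, the equation $\R(W)=0$ reads
\begin{equation}\label{four}
n^{\alpha-1}w_n=\frac mnw_n+\frac14S_n-\frac12T_n,\qquad S_n=\sum_{j+k=n}w_jw_k,\quad T_n=\sum_{k\ge1}w_kw_{k+n}.
\end{equation}
Let $\CC$ be the convex cone of completely monotone sequences. Its elements are nonnegative and nonincreasing. It is closed under termwise products and termwise limits.

We use the following characterization, see Liu \& Pego \cite[Theorem 1]{LP}. A real sequence $w$ belongs to $\CC$ if and only if $Z(\zeta)=\sum_{n\ge1}w_n\zeta^n$ extends holomorphically to $\mathbb C\setminus[1,\infty)$, with $\operatorname{Im}Z\ge0$ in the upper half-plane.

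A \emph{$\CC$-state} is a pair $(m,W)$ with $W\ne0$ smooth, $\R(W)=0$ and $w\in\CC$. We write $A=w_1>0$.

\begin{lem}\label{l:prop}
A $\CC$-state satisfies $w_2>0$, $\Lambda W\gg0$, $W\ge(m-1)\sin x$ and $m+\pax W\ge0$. Moreover, $m>1$ and $A/2\le m\le1+A$.
\end{lem}
\begin{proof}
If $w_2=0$, then $w_n=0$ for all $n\ge2$, and \eqref{four} fails for $n=2$. So $w_2>0$, and \eqref{four} for $n=1$ gives $m=1+T_1/(2A)>1$. Since $w_n\to0$, the measure $\nu$ has no atom at $1$. The formulas
\begin{equation}\label{poisson}
\sum_n\rho^{n-1}\sin nx=\frac{\sin x}{1-2\rho\cos x+\rho^2},\qquad
\sum_nn\rho^{n-1}\sin nx=\frac{(1-\rho^2)\sin x}{(1-2\rho\cos x+\rho^2)^2}
\end{equation}
show that $W\gg0$ and $\Lambda W\gg0$.

Let $\eps>0$ be the minimum of $W/\sin x$. If $\eps<m-1$, then $\R(\eps\sin x)=\eps(1-m-\eps\cos x)\sin x<0$ on $(0,\pi)$. Lemma \ref{l:mp}(ii) gives $W-\eps\sin x\gg0$, a contradiction. So $W\ge(m-1)\sin x$, and in particular $A\ge m-1$.

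The function $u=m+\pax W$ has positive mean and solves $\La u=\pax(uW)$. Suppose that $\{u<0\}$ is nonempty. Integration over this set gives zero on the right. On the left it gives $\int_{\{u<0\}}\int_{\{u\ge0\}}K(x-y)(u(x)-u(y))\,dy\,dx<0$. Hence $u\ge0$, and $A=\frac1\pi\int u\cos x\le2m$.
\end{proof}

\subsection{Existence}
\begin{lem}\label{l:exist}
For every $A>0$ there is a $\CC$-state with $w_1=A$.
\end{lem}
\begin{proof}
Assume first that $\beta:=\alpha-1>0$. Let $E$ be the Hilbert space with norm $\|w\|^2=\sum n^\alpha w_n^2$. Since $H^{\alpha/2}$ is an algebra, $S$ and $T$ are continuous quadratic maps of $E$ into itself. Also $E\subset\ell^1$. For $w\in\CC\cap E$ with $w_1=A$, set
\[
m(w)=1+\frac{T_1}{2A},\qquad G_n=\frac{m(w)}nw_n+\frac14S_n-\frac12T_n,\qquad N_n=G_n-n^\beta w_n .
\]
Then $G\in E$ and $N_1=0$. We look for $w$ with $N=0$.

\emph{A variational inequality.} For $L>A$, the set $\mathcal K=\{w\in\CC\cap E:\ w_1=A,\ \|w\|\le L\}$ is closed and convex, and it contains $e=(A,0,0,\dots)$. The map $w\mapsto(n^{-\beta}G_n)$ is continuous and compact. Compose it with the metric projection onto $\mathcal K$. Schauder's theorem gives $w\in\mathcal K$ such that
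\begin{equation}\label{vi}
\sum nN_n(\xi_n-w_n)\le0\qquad\text{for all }\xi\in\mathcal K .
\end{equation}
The identity $\int W^2\pax W=0$ means that $\sum nw_n(\frac14S_n-\frac12T_n)=0$, and this extends to $E$ by density. Hence the choice $\xi=e$ yields $\|w\|^2\le m(w)\sum w_n^2$.

Since $0\le w_n\le A$, we have $T_1\le\sum w_n^2\le A^2j+j^{-\alpha}\|w\|^2$ for every integer $j\ge1$. Optimizing in $j$, we obtain
\[
\|w\|^2\le C_A\big(1+\|w\|^{4/(1+\alpha)}\big).
\]
The exponent is less than $2$, so $\|w\|<L$ once $L$ is large. By convexity, \eqref{vi} then holds for all $\xi\in\CC\cap E$ with $\xi_1=A$. By homogeneity, the bounded linear functional
\[
\lambda(\xi)=\sum nN_n\xi_n-\frac{\xi_1}A\sum nN_nw_n
\]
is nonpositive on $\CC\cap E$. It vanishes at $w$.

\emph{Admissible directions.} It follows that $\lambda(d)\le0$ whenever $w+\eta d+o(\eta)\in\CC\cap E$ as $\eta\downarrow0$, with the error measured in $E$. This applies to the following four sequences.
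\begin{itemize}
\item $d_n=w_n/n$, which itself belongs to $\CC$.
\item $d=-T$. Indeed, $w-\eta T$ corresponds to the measure $(1-\eta Z(\rho))\,d\nu(\rho)$, which is nonnegative when $\eta Z(1)\le1$.
\item $d=S$. Indeed, when $\eta Z(1)<1$, the function $Z/(1-\eta Z)=Z+\eta Z^2+O(\eta^2)$ satisfies the above characterization of $\CC$.
\item $d_n=-n^\beta(1+\eps n^\beta)^{-1}w_n$, for any $\eps>0$. Indeed, $w_n+\eps d_n=w_n/(1+\eps n^\beta)$, and $(1+\eps n^\beta)^{-1}$ is completely monotone because $\beta\le1$.
\end{itemize}
Adding these with positive weights, we get $\lambda(N^\eps)\le0$ for $N^\eps_n=G_n-n^\beta(1+\eps n^\beta)^{-1}w_n$.

As $\eps\to0$ we have $N_n^\eps\to N_n$, and in particular $N^\eps_1\to0$. So $\limsup\sum nN_nN_n^\eps\le0$. The terms of this sum are bounded below by $-2n^\alpha w_n|G_n|$, which is summable. Fatou's lemma gives $\sum nN_n^2\le0$. Thus \eqref{four} holds with $m=m(w)$. Each use of \eqref{four} gains $\beta$ derivatives, so $W$ is smooth.

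\emph{The critical case.} Keep $A$ fixed and let $\alpha\downarrow1$. By Lemma \ref{l:prop}, $1<m\le1+A$ and $m+\pax W\ge0$. Since $c_\alpha\to1/\pi$, Lemma \ref{l:bound} bounds these states uniformly in every $H^k$. Any limit point is a $\CC$-state for $\alpha=1$ with $w_1=A$.
\end{proof}

\subsection{Poisson smoothing}
The next lemma is the reason for working in $\CC$.

\begin{lem}\label{l:slide}
Let $(m,W)$ be a $\CC$-state and $W^s=e^{-s\Lambda}W$. Then $\R(W^s)<0$ on $(0,\pi)$ for every $s>0$. Consequently, $W\le V$ for every smooth odd $V\gg0$ with $\R(V)\ge0$.
\end{lem}
\begin{proof}
Apply $e^{-s\Lambda}$ to the equation $\R(W)=0$. This gives
\[
\R(W^s)=\tfrac12\pax\big[e^{-s\Lambda}(W^2)-(W^s)^2\big].
\]
Expand $W^2=\frac12\sum_{j,k}w_jw_k\big(\cos(j-k)x-\cos(j+k)x\big)$. The frequencies $j+k$ cancel in the bracket. What remains is
\begin{equation}\label{key}
\R(W^s)=-\frac12\sum_{n\ge1}ne^{-sn}\Big(\sum_{k\ge1}(1-e^{-2sk})w_kw_{k+n}\Big)\sin nx .
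\end{equation}
Insert $w_{k+n}=\int\rho^{k+n-1}d\nu$ to obtain
\[
\R(W^s)=-\frac12\int\Big(\sum_{k\ge1}(1-e^{-2sk})w_k\rho^{k-1}\Big)\Big(\sum_{n\ge1}n(e^{-s}\rho)^n\sin nx\Big)d\nu(\rho).
\]
For $\rho>0$ and $x\in(0,\pi)$ both factors are positive, the second one by \eqref{poisson}. Also $\nu((0,1))>0$, since $w_2>0$. This proves the first claim.

For large $s$ we have $W^s\le V$. Let $s_*$ be the infimum of such $s$. If $s_*>0$, Lemma \ref{l:mp}(ii) gives $V-W^{s_*}\gg0$, so $s_*$ can be decreased. Hence $s_*=0$.
\end{proof}

\subsection{Conclusion of proof of Theorem \ref{t2}}
Let $(m,W)$ and $(m',W')$ be $\CC$-states with $m\le m'$, and with first coefficients $A$ and $A'$. Lemma \ref{l:slide} gives $W\le W'$, so $A\le A'$. If $A=A'$, then $W=W'$ and hence $m=m'$. If $m=m'$, then $W=W'$ by symmetry. Thus each $A>0$ determines exactly one $\CC$-state, and $m$ increases strictly with $A$.

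By Lemmas \ref{l:bound} and \ref{l:prop}, the $\CC$-states with $A$ in a compact subset of $(0,\infty)$ form a compact set in $\er\times C^\infty$. Together with uniqueness, this shows that $(m,W)$ depends continuously on $A$. Since $m>1$ and $A/2\le m\le1+A$, the map $A\mapsto m$ is a homeomorphism of $(0,\infty)$ onto $(1,\infty)$. This defines $W_m$. As $m\downarrow1$ we have $0\le w_n\le A\to0$, so $W_m\to0$ by the uniform bounds. Lemma \ref{l:prop} gives (ii).

For (iii), differentiate \eqref{key} at $s=0$. With $\phi=\Lambda W_m$ we find
\[
\La\phi-\pax(W_m\phi)-m\phi=\sum_{n\ge1}n\Big(\sum_{k\ge1}kw_kw_{k+n}\Big)\sin nx .
\]
This is the limit of $-\R(W^s)/s\ge0$, and its first coefficient is positive. \qed

\section{Proof of Theorem \ref{t3}}\label{s:3}
\subsection{One-humped data}
Suppose that $\{u_0>m\}$ is an arc. Then $W(\cdot,0)$ increases on it and does not increase on its complement. So $\{W(\cdot,0)>0\}$ is an arc, and the superlevel sets of $v(\cdot,0)$ are connected.

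Consider the nested arcs $\{v(\cdot,0)>s\}$, for $s$ strictly between the extreme values, and lift them to nested intervals in $\er$. Two midpoints differ by at most half the difference of the lengths, hence by less than $\pi$. So there is $a$ such that all midpoints lie in $[a,a+\pi]$ and at least one lies in $(a,a+\pi)$.

For $x\in(0,\pi)$, each of these arcs that contains $a-x$ also contains $a+x$. Thus $z_a(\cdot,0)\ge0$. One of the arcs is not symmetric about $a$, so $z_a(\cdot,0)\not\equiv0$. This proves (i).

\subsection{Perturbations}
In case (ii), $z_a(x,0)=2\eps\sin x$.

In case (iii), let $v_\varphi$ be the zero-mean solution of $-\pax^2v_\varphi=\varphi$. For fixed $t$, the function $v(t)/\eps$ converges in $C^1$ to $e^{t(m-\La)}v_\varphi$ as $\eps\to0$. After multiplication by $e^{-(m-1)t}$, this limit converges in $C^1$, as $t\to\infty$, to a positive multiple of some $\sin(x-a)$. So $z_a(\cdot,t)\gg0$ if we first fix $t$ large and then take $\eps$ small.

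\subsection{Large masses}
Put $(\tilde v,\tilde W)(x,\tau)=m^{-1}(v,W)(x,\tau/m)$. Then
\[
\partial_\tau\tilde W+m^{-1}\La\tilde W=\tilde W\pax\tilde W+\tilde W,\qquad\pax\tilde W\ge-1,\qquad\tilde W(\cdot,0)=-\pax v_\varphi .
\]
These functions are bounded in $BV(\So)$, and uniformly Lipschitz in $\tau$ with values in $H^{-2}$. As $m\to\infty$, subsequences converge in $C_{\rm loc}([0,\infty);L^1)$ to weak solutions of the inviscid equation with the same one-sided bound.

The substitution $\tilde W=-e^\tau B(x,e^\tau-1)$ turns that equation into the inviscid Burgers equation for $B$, and the bound into Oleinik's condition. So the limit is unique and is given by the Hopf-Lax formula \cite[\S3.4]{Ev}. Let $d$ be the distance on $\So$. For fixed $\tau>0$, uniformly in $x$ and up to additive constants,
\[
\tilde v(x,\tau)\longrightarrow e^\tau\min_y\Big(v_\varphi(y)+\frac{d(x,y)^2}{2(e^\tau-1)}\Big).
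\]
As $\tau\to\infty$, the minimizers tend to $x_*$ uniformly in $x$. Hence the right side, minus $e^\tau v_\varphi(x_*)$, tends uniformly to $v_*=\frac12d(\cdot,x_*)^2$.

So, for any $\eta>0$, we can fix $\tau$ such that $v_*-\tilde v(\cdot,\tau)$ has oscillation less than $\eta$ for all large $m$. This difference is convex on $(x_*-\pi,x_*+\pi)$, because $\pax^2\tilde v\le1$. Its derivative is therefore $O(\eta)$ on compact subintervals.

For $a\in(x_*,x_*+\pi)$, the function $v_*(a+x)-v_*(a-x)$ is positive on $(0,\pi)$ and has nonzero slopes at both endpoints. Neither $a$ nor $a+\pi$ is the corner of $v_*$. Taking $\eta$ small, we get $z_a(\cdot,\tau/m)\gg0$ for all large $m$. Thus $u_0\in\B$.

The inequality $z_a\ge0$ passes to the limit $t\to\infty$, so $\sin(x_0-a)\ge0$. Choosing $a$ near $x_*$ and near $x_*+\pi$ shows that $x_0\to x_*+\pi$. \qed

\section{Proof of Theorem \ref{t4}}\label{s:4}
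\subsection{Masses up to $6/5$}
Write $W=\sum\hat W_ke^{ikx}$. Testing \eqref{bur} with $W$ gives
\begin{equation}\label{en}
\frac12\frac d{dt}\sum|\hat W_k|^2=\sum(m-|k|^\alpha)|\hat W_k|^2 .
\end{equation}
Let $m\le1$. Then the $L^2$ norm does not increase, so it is constant along limit solutions. By \eqref{en}, these contain only first harmonics. The second harmonic of $W\pax W$ must then vanish, so they are zero. This proves (i).

For (ii), by Theorem \ref{t1} we may assume that $u_0\notin\B$. Then neither $z_a\gg0$ nor $z_{a+\pi}\gg0$ ever holds. So for all $a$ and $t$ the function
\[
-\frac{z_a(x)}{2\sin x}=\sum_{k\ne0}\hat W_ke^{ika}g_k(x),\qquad g_k(x)=\frac{\sin kx}{k\sin x},
\]
has a zero in $[0,\pi]$. Note that $g_{\pm1}=1$. For $k\ge2$ we have $kg_k=\sum e^{ijx}$, summed over $j=k-1,k-3,\dots,1-k$. Hence
\[
\int_0^\pi\big(g_k^2+(\pax g_k)^2\big)dx=\pi\frac{k^2+2}{3k}\le\frac{\pi k}2 .
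\]
Apply the inequality $\max_{[0,\pi]}f^2\le\coth\pi\int_0^\pi(f^2+(\pax f)^2)$ to the sum over $|k|\ge2$. At the zero, this sum cancels the terms with $|k|=1$. Integrating in $a$ and using $\frac\pi2\coth\pi<\frac85$, we obtain
\[
\sum_{|k|=1}|\hat W_k|^2\le\frac85D,\qquad D:=\sum_{|k|\ge2}|k||\hat W_k|^2 .
\]
For $m\le6/5$, the right side of \eqref{en} is at most $(\frac15\cdot\frac85-\frac25)D=-\frac2{25}D$. Also $\sum|\hat W_k|^2\le3D$. So $W$ decays exponentially in $L^2$, and by interpolation in every $H^k$.

\subsection{The aggregate is the tallest state}
By Lemma \ref{l:sweep}, $q\le W_m$ for all limit solutions. Differentiating at $x=0$ gives $u\le U_m(0)$ for them, which is the inequality in (iii). Equality holds for $u_0\in\B$, by Theorem \ref{t1}.

Conversely, suppose that equality holds. Then some limit solution has $u(a,0)=U_m(0)$. The function $f=W_m-q\ge0$ satisfies $\D f=0$ and $\pax f(0,a,0)=0$. By Lemma \ref{l:mp}(ii), $f(\cdot,a,0)\equiv0$. As $f$ is minimal in $a$ there, $\pax p=\paa q=0$. Since $p$ has zero mean, it vanishes. So $W(a+\cdot,0)=W_m$, and Lemma \ref{l:stab} with Theorem \ref{t1} gives $u_0\in\B$.

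\subsection{The critical aggregate}
Let $\alpha=1$. The upper bound in (iv) is Lemma \ref{l:bound}. For the lower bound we may assume $m\ge2$.

The steady equation reads $\Lambda W_m=U_mW_m$, and $W_m\gg0$. For smooth odd $\phi$, expanding the square gives
\[
\int_0^\pi(\phi\Lambda\phi-U_m\phi^2)=\frac12\int_0^\pi\!\!\int_0^\pi J_{\rm per}(x,y)W_m(x)W_m(y)\Big(\frac\phi{W_m}(x)-\frac\phi{W_m}(y)\Big)^2dx\,dy\ge0 .
\]
We use this Hardy inequality twice. First take dilates of a fixed odd bump function. Their $H^{1/2}$ seminorms are bounded and $U_m$ is decreasing. So $U_m(x)\le C/x$ on $(0,\pi)$, with an absolute constant.

Next, let $\delta=1/U_m(0)\le\frac12$ and $r=1-\delta$, and take $\phi_r=\frac2\pi\sum_{n\ge1}\frac{r^n}n\sin nx$. On $(0,\pi)$ we have $0\le\phi_r\le1$ and $\phi_1=1-x/\pi$. By \eqref{poisson}, $|\partial_r\phi_r|\le C/x$ for $r\ge\frac12$. Hence $1-\phi_r^2\le C(x+\delta/x)$, and
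\[
\int_0^\pi U_m(1-\phi_r^2)\le\delta U_m(0)+C\int_\delta^\pi\frac1x\Big(x+\frac\delta x\Big)dx\le C .
\]
Therefore
\[
2\pi m-C\le\int_\So U_m\phi_r^2\le\int_\So\phi_r\Lambda\phi_r=\frac4\pi\log\frac1{1-r^2}\le\frac4\pi\log U_m(0).
\]
This is the lower bound.

Finally, $W_m(x)=m(\pi-x)-\int_x^\pi U_m$ and $U_m\le C/x$. So $W_m/m\to\pi-x$, boundedly and locally uniformly in $(0,\pi)$. Hence $U_mW_m/m=\Lambda W_m/m\to2\sum\sin nx=\cot(x/2)$ in distributions on $(0,\pi)$. The functions $U_m$ are locally bounded and monotone, so they converge locally uniformly to $\cot(x/2)/(\pi-x)$. \qed

\section{Concluding remarks}\label{s:end}
\subsection{Shape of the critical aggregate}
For $\alpha=1$ the limit profile behaves like $2/(\pi|x|)$ near the origin, which is not integrable. The same decay is shown by the derivative $\frac2\pi(\delta^2+x^2)^{-1/2}$ of the exact solution used in Lemma \ref{l:bound}. So each dyadic scale near the peak carries a bounded mass, and a large mass needs a proportional number of scales. This is why the height is exponential in the mass.

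\subsection{Open questions}
The main question left is whether $\B$ is dense for each fixed $m>1$. Its closure contains all positive even data, and it eventually contains $m\varphi$ for generic $\varphi$. We expect that every solution converges to the constant state or to a translate of some $k^\alpha U_{m/k^\alpha}(kx)$. We have proved this only for $m\le6/5$.

It would also be interesting to treat $\alpha<1$, where the aggregate may contain a point mass, and the doubly parabolic system, to which Lemma \ref{l:mp} does not directly apply.

\end{document}
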